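\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of the Iteration Bound for\\ Adaptive Linear Programming Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adaptive linear programming (LP) decoding repeatedly solves a small LP and adds the constraints that its solution violates. Taghavi and Siegel showed that $n$ iterations suffice for a code of length $n$. We derive this bound from the fact that $n+2$ points of $\mathbb{R}^n$ are affinely dependent, by showing that the successive solutions are affinely independent. The proof uses no vertices, optimal bases or duality. The bound is attained, and it can fail if the solver breaks ties arbitrarily.
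\end{abstract}

\section{Introduction}

The LP decoder of Feldman, Wainwright and Karger \cite{FWK} minimizes a linear cost over a polytope whose description is exponential in the check node degrees. Taghavi and Siegel \cite{TS} proposed to start from $n$ of the constraints and to bring in the others only when they are violated. Their main result \cite[Theorem 2]{TS} is that this procedure reaches the LP decoding solution within $n$ iterations, whatever the parity-check matrix.

The proof in \cite{TS}, which is the only argument for the bound that we know of, has two steps. It first selects an optimal basis, that is, $n$ constraints over which the final solution is still optimal. It then shows that each iteration adds a member of this basis. Clarkson \cite{Clarkson} analyzes low-dimensional linear programming in the same way. Most of the work is in the first step, which is a theorem of linear programming, obtained from duality and Carath\'eodory's theorem or from Helly's theorem (see \cite{Amenta} for the latter connection).

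In this paper we count the solutions instead of the constraints, and neither step is needed. No constraint is violated by two different solutions. Therefore a point that is an average of two disjoint groups of solutions satisfies every constraint. Such a point would also be cheaper than the optimum, so it cannot exist. This means that the solutions are affinely independent, and there are at most $n+1$ of them.

Splitting an affine dependence into two groups is Radon's device, from his proof of Helly's theorem \cite{Radon}. Our observation is that it applies directly to the solutions computed by the decoder. We have not seen this argument, or the affine independence that it gives, in earlier work.

Ties need some convention. The proof in \cite{TS} takes for granted that every discarded solution costs strictly less than the final one, and the restatement in \cite[Theorem 2]{TSS} assumes that all optima are unique. Our proof covers both situations. With lexicographic tie-breaking, which is standard in this kind of analysis \cite{MSW}, it covers every channel output. We show by example that the bound is false if ties are left entirely to the solver.

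Section II fixes the notation. Section III contains the proof and the examples. Section IV, which is independent of the main result, treats the two theorems of \cite{TS} on fractional cycles, and Section V closes the paper. Theorems 1--4 are numbered as in \cite{TS}, and no result of that paper is assumed.

\section{LP Relaxation of ML Decoding}

Let a binary linear code of length $n$ be given by $m$ parity checks, and let $N(j)\subseteq\{1,\ldots,n\}$ be the set of variable nodes adjacent to check node $j$ in the Tanner graph. Given the vector $\gamma\in\mathbb{R}^n$ of log-likelihood ratios, maximum-likelihood (ML) decoding minimizes the cost $\gamma^Tx$ over the codewords.

Call a binary vector \emph{odd} if its weight is odd. A parity check with neighborhood $N$ contributes one \emph{parity-check constraint} for each odd $z\in\{0,1\}^N$:
\begin{equation}\label{parity}
D_z(x)\triangleq\sum_{i\in N:\,z_i=1}(1-x_i)+\sum_{i\in N:\,z_i=0}x_i\ \geq\ 1 .
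\end{equation}
For $x\in[0,1]^n$, the quantity $D_z(x)$ is the distance $\sum_{i\in N}|x_i-z_i|$, as noted in \cite{FWK}. The \emph{fundamental polytope} $\mathscr{P}$ is defined by the constraints (\ref{parity}) of the $m$ checks and the \emph{box constraints} $0\le x_i\le 1$. It contains the origin. LP decoding minimizes $\gamma^Tx$ over $\mathscr{P}$.

\section{Adaptive LP Decoding}

\subsection{Properties of the Constraints}

\begin{definition}
A constraint is a \emph{cut} at $x$ if $x$ violates it, and is \emph{active} at $x$ if it holds there with equality.
\end{definition}

The first theorem limits the number of cuts in one iteration. It plays no part in bounding the number of iterations.

\begin{theorem}\label{onecut}
At a point $x\in[0,1]^n$, each check node provides at most one cut.
\end{theorem}

\begin{IEEEproof}
Distinct odd vectors $z,z'\in\{0,1\}^N$ differ in at least two positions. Hence
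\begin{equation}\label{sum}
D_z(x)+D_{z'}(x)=|\{i:z_i\neq z'_i\}|+2\sum_{i:\,z_i=z'_i}|x_i-z_i|\ \ge\ 2,
\end{equation}
and the two terms on the left cannot both be less than $1$.
\end{IEEEproof}

\subsection{The Adaptive Procedure}

The procedure starts from one box constraint per variable:
\begin{equation}\label{initial}
x_i\ge 0\ \text{ if }\gamma_i\ge0,\qquad\qquad x_i\le 1\ \text{ if }\gamma_i<0 .
\end{equation}
To settle ties, put $s_i=1$ in the first case and $s_i=-1$ in the second.

\begin{definition}\label{cheaper}
A point $x$ is \emph{cheaper} than $y$ if the vector $(\gamma^Tx,s_1x_1,\ldots,s_nx_n)$ is lexicographically smaller than the corresponding vector for $y$. The \emph{solution} of an LP is its cheapest feasible point.
\end{definition}

When an LP has a unique optimum, that optimum is its solution, and ``cheaper'' can be read below in its ordinary sense. Every LP that we meet has a solution: it is feasible, and (\ref{initial}) bounds each of the $n+1$ entries from below, so they can be minimized in turn. Since the entries are linear in $x$, a convex combination of points cheaper than $y$ is cheaper than $y$.

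\begin{algorithm}[\cite{TS}]\label{alp}
\mbox{}

Step 1: Impose the constraints (\ref{initial}) and set $k=0$.

Step 2: Compute the solution $x^k$ of the current LP.

Step 3: Collect every constraint of $\mathscr{P}$ that is a cut at $x^k$.

Step 4: If there are none, output $x^k$. Otherwise add them all to the LP, increase $k$ by one and return to Step 2.
\end{algorithm}

The point $x^0$ is the bit-wise hard decision. An \emph{iteration} is one round of adding cuts and solving again, so $x^k$ is the result of $k$ iterations. These are the rounds counted by the proof in \cite{TS}. Each $x^k$ is the cheapest point of a set containing $\mathscr{P}$. The output also lies in $\mathscr{P}$, so it is the LP decoding solution.

The next lemma shows that it makes no difference whether Step 3 examines the box constraints. It is due to Taghavi, Shokrollahi and Siegel \cite[Theorem 2(a)]{TSS} when the optima are unique. We include a proof for use in Corollary~\ref{size}; Theorem~\ref{main} does not depend on it.

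\begin{lemma}\label{box}
Every $x^k$ lies in $[0,1]^n$.
\end{lemma}

\begin{IEEEproof}
Truncate each coordinate of $x^k$ to $[0,1]$. This truncates each summand of (\ref{parity}) to $[0,1]$. If some summand was at least $1$, the new sum is at least $1$, and otherwise no summand has decreased. So the truncated point is feasible for the current LP. By (\ref{initial}), truncation lowers $s_ix_i$ in every coordinate that it changes, and $\gamma_ix_i=|\gamma_i|s_ix_i$. Any change would thus give a cheaper feasible point.
\end{IEEEproof}

\subsection{The Bound on the Number of Iterations}

\begin{theorem}\label{main}
For every parity-check matrix and every $\gamma$, the solutions $x^0,\ldots,x^t$ computed by Algorithm~\ref{alp} up to any stage are affinely independent. Consequently $t\le n$, and the algorithm outputs the LP decoding solution after at most $n$ iterations.
\end{theorem}

\begin{IEEEproof}
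Suppose that $\sum_k\lambda_kx^k=0$ and $\sum_k\lambda_k=0$, with the $\lambda_k$ not all zero. Let $A=\{k:\lambda_k>0\}$ and $B=\{k:\lambda_k<0\}$. After multiplying $\lambda$ by a suitable nonzero scalar, we have $t\notin A$ and $\sum_{k\in A}\lambda_k=1$. Then
\begin{equation}\label{radon}
y\triangleq\sum_{k\in A}\lambda_kx^k=\sum_{k\in B}(-\lambda_k)\,x^k
\end{equation}
expresses one point as a convex combination in two ways.

A constraint is added as soon as it is violated, and it holds from then on. So each constraint of $\mathscr{P}$ is violated by at most one $x^k$. It therefore holds for all $k\in A$ or for all $k\in B$, and in either case it holds at $y$. Thus $y\in\mathscr{P}$.

For $k\in A$, the point $x^k$ is the cheapest point of a set containing $\mathscr{P}$, and it is outside $\mathscr{P}$ because $k<t$. So it is cheaper than $y$. By (\ref{radon}), $y$ is then cheaper than itself, a contradiction.
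\end{IEEEproof}

\begin{remark}
Nothing about codes was used. The proof applies to any fixed family of linear constraints, which is the generality of \cite[Remark 1]{TS}. It applies equally to any family of convex constraints, finite or infinite, provided that the intermediate solutions exist.
\end{remark}

\begin{remark}\label{anysolver}
Suppose that the solver ignores Definition~\ref{cheaper} and returns arbitrary optimal points. Let $x^*$ minimize the cost over $\mathscr{P}$. Then at most $n$ of the $x^k$ cost strictly less than $x^*$. Otherwise, take $n+1$ of them and append $x^*$ as the last point. These $n+2$ points are affinely dependent, and no constraint is violated by two of them, so (\ref{radon}) gives a point of $\mathscr{P}$ that costs less than $x^*$. Hence every solver reaches the optimal cost within $n$ iterations. Under the premise of \cite{TS}, that discarded solutions cost less than the final one, it also stops within $n$ iterations.
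\end{remark}

\begin{corollary}\label{size}
No LP solved by Algorithm~\ref{alp} has more than $n(m+1)$ constraints.
\end{corollary}

\begin{IEEEproof}
There are $n$ initial constraints and at most $n$ iterations. By Lemma~\ref{box} and Theorem~\ref{onecut}, each iteration adds at most $m$ constraints.
\end{IEEEproof}

\subsection{Examples}

The first example shows that the bound is attained.

\begin{example}
Take the checks $\{1\},\{1,2\},\{2,3\},\ldots,\{n-1,n\}$, with $\gamma_i=-1$ for all $i$. By induction, $x^k$ consists of $k$ zeros followed by $n-k$ ones. Indeed, the only cut at $x^0$ is $x_1\le0$, and for $0<k<n$ the only cut at $x^k$ is $x_{k+1}\le x_k$. All optima are unique, and exactly $n$ iterations are needed.
\end{example}

The second shows that some condition on ties is necessary.

\begin{example}
Let $n=2d$ and $x=(u,v)$, with log-likelihood ratio $1$ for each $u_i$ and $-1$ for each $v_i$. Up to scaling, this is an output of a binary symmetric channel. Take the $d$ checks $\{u_i,v_i\}$ and one further check on $u_1,\ldots,u_d$.

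The first iteration adds the constraints $v_i\le u_i$. The optimal points are then the points $(u,u)$ with $u\in[0,1]^d$. For each odd $z\in\{0,1\}^d$, the point $(z,z)$ is an optimal vertex. Its only cut is $D_z\ge1$ from the last check, and all the other such points satisfy this constraint. A solver free to choose among optimal vertices may therefore return all of them in turn. This takes $2^{d-1}+1$ iterations, which exceeds $n$ for $d\ge4$.
\end{example}

The third illustrates the step that the proof of Theorem~\ref{main} avoids. An argument by optimal bases cannot use just any $n$ constraints whose hyperplanes determine the final vertex.

\begin{example}
Take the checks $\{1,2\}$ and $\{1,3\}$, with $\gamma=(-1,2,2)$. One iteration adds $x_1\le x_2$ and $x_1\le x_3$, and the origin becomes the unique optimum. The hyperplanes of these two constraints and of $x_2\ge0$ meet only at the origin. Yet $(-1,0,-1)$ satisfies all three constraints and has cost $-1$.
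\end{example}

\section{Cuts from Redundant Parity Checks}

The second part of \cite{TS} looks for further cuts among modulo-2 sums of parity checks, guided by two theorems on cycles. Both have short proofs in terms of the distance $D_z$.

\begin{definition}
For a set $T$ of check nodes, let $N(T)$ be the symmetric difference of the sets $N(j)$, $j\in T$. The set $T$ is \emph{cut-generating} at $x$ if $D_z(x)<1$ for some odd $z\in\{0,1\}^{N(T)}$.
\end{definition}

\begin{definition}
The \emph{fractional subgraph} at $x$ is the subgraph of the Tanner graph induced by the variable nodes with $0<x_i<1$ and their neighbors. Its connected components are called \emph{clusters}.
\end{definition}

\begin{theorem}\label{rpc}
If $T$ is cut-generating at $x\in\mathscr{P}$, then the fractional subgraph contains a cycle whose check nodes all lie in $T$.
\end{theorem}

\begin{IEEEproof}
See Appendix I. The plan of removing one check at a time is that of \cite{TS}, with their Lemma 2 replaced by a sum of two distances.
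\end{IEEEproof}

\begin{theorem}\label{cycle}
If $x$ is a vertex of $\mathscr{P}$, and in particular if $x$ is the LP decoding solution, then every cluster contains a cycle.
\end{theorem}

\begin{IEEEproof}
See Appendix II. Its first observation is \cite[Lemma 2]{DW}, and its count of equations is similar to the one by which \cite{TSS} bounds the number of fractional coordinates.
\end{IEEEproof}

\section{Conclusion}

Adaptive LP decoding stops within $n$ iterations because its solutions are the vertices of a simplex in $\mathbb{R}^n$. This follows from two properties of the algorithm: each constraint is violated at most once, and each discarded solution is cheaper than every point of the fundamental polytope. The first property relies on keeping the added constraints, so the argument does not cover the later variants in \cite{TSS} that delete them. It also leaves open the conjecture of \cite{TS} that a bounded number of iterations typically suffices for random codes.

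\appendices

\section{Proof of Theorem~\ref{rpc}}

Assume that $T$ and the fractional variable nodes induce a forest. We show by induction on $|T|$ that $T$ is not cut-generating. For $T=\emptyset$ there is no odd vector, and hence no cut.

If $T\ne\emptyset$, some $j\in T$ shares at most one fractional variable with the other checks of $T$. Otherwise $T$ and the shared fractional variables would induce a graph of minimum degree at least two, which has a cycle. Put $N_1=N(j)$ and $N_2=N(T\setminus\{j\})$. Then $N(T)$ is the symmetric difference of $N_1$ and $N_2$, and $N_1\cap N_2$ contains at most one fractional variable. Every odd vector on $N_1$ is at distance at least $1$ from $x$, since $x\in\mathscr{P}$. The same holds on $N_2$ by induction.

Suppose that $z\in\{0,1\}^{N(T)}$ is odd and $\delta=D_z(x)<1$. Extend $z$ by setting $z_i=x_i$ at the integral coordinates in $N_1\cap N_2$. Any binary completion of $z$ to $N_1\cup N_2$ is odd on exactly one of $N_1$ and $N_2$, because the shared coordinates count in both.

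If $N_1\cap N_2$ has no fractional variable, the odd restriction is at distance at most $\delta<1$ from $x$, a contradiction. If it has one, say $i$, then one value of $z_i$ gives an odd vector on $N_1$ and the other value gives an odd vector on $N_2$. Their distances from $x$ add up to $\delta+x_i+(1-x_i)<2$, again a contradiction. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{cycle}}

Suppose that a cluster with variable nodes $U$ and check nodes $J$ is a tree. Each check in $J$ has at least two neighbors in $U$. For if $i$ were the only one, we could take $z$ equal to $x$ on the other neighbors, which are integral, and choose $z_i$ to make $z$ odd. This would give $D_z(x)=|x_i-z_i|<1$. Counting the edges of the tree now gives $|U|+|J|-1\ge2|J|$, so $|J|<|U|$.

If two constraints $z\ne z'$ of one check are both active at $x$, equality holds in (\ref{sum}). Hence $x_i$ is integral wherever $z_i=z'_i$, and so $D_z$ and $D_{z'}$ have opposite coefficients at every fractional neighbor. For a vector $w$ supported on $U$, keeping all active constraints of this check active at $x+w$ thus amounts to at most one homogeneous linear equation in $w$.

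Checks outside $J$ have no neighbors in $U$, and no box constraint on $U$ is active. We have at most $|J|$ equations in $|U|>|J|$ unknowns, so there is a solution $w\neq0$. Then $x\pm\varepsilon w\in\mathscr{P}$ for small $\varepsilon>0$, and $x$ is not a vertex. Nor is $x$ the LP decoding solution, since one of these two points is cheaper. \hfill$\blacksquare$

\end{document}
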